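\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Jordan forms of random unipotent elements]{Jordan Forms of Random Unipotent Elements in Finite Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov asked for the Jordan form of a large random triangular matrix over a finite field. Borodin described its long blocks and Van Peski its short blocks. The same question makes sense for the Sylow $p$-subgroup of any finite classical group of characteristic $p$.

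We answer it for the symplectic, orthogonal, and unitary groups in every characteristic. The long blocks obey a law of large numbers and a central limit theorem. The dimensions of the kernels of the powers of $u-1$ have bounded fluctuations, whose joint limit we describe. Both results come from an exact model for the Jordan form as the cokernel of a random matrix of power series. In characteristic two, the orthogonal group and its Lie algebra turn out to obey different laws of large numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space over a finite field $F$ of characteristic $p$, with a nondegenerate alternating, quadratic, or hermitian form of Witt index $n$. Let $U$ be the unipotent radical of a Borel subgroup of the corresponding finite classical group. This is a Sylow $p$-subgroup. Choose $u \in U$ uniformly at random and let $\lambda = (\lambda_1 \geq \lambda_2 \geq \cdots)$ list the sizes of its Jordan blocks. This paper determines the behavior of $\lambda$ as $n \to \infty$. We write $Q = |F|$ and $\tau = Q^{-1}$.

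For the general linear group the question goes back to Kirillov \cite{K}. Borodin proved that the $i^{th}$ longest block of a random unitriangular matrix occupies the proportion
\[ p_i = (1-\tau)\tau^{i-1} \]
of the space and has Gaussian fluctuations \cite{B1}, \cite{B2}; see also the survey \cite{Fu}. Van Peski later treated the other end of the partition. He showed that the number of blocks of size at least $i$ is $\log_Q n$ up to a bounded fluctuation, and he found the joint limit of these fluctuations \cite{VP}.

These results belong to the asymptotic representation theory of $GL_n(F)$ developed by Gorin, Kerov, and Vershik \cite{GKV}. Bufetov and Petrov extended the law of large numbers to a family of central measures \cite{BP}, and Matveev's proof of Kerov's conjecture classifies the ergodic ones \cite{M}. Cuenca and Olshanski began the corresponding theory for other classical groups, with emphasis on unitary groups in odd characteristic \cite{CO}. To our knowledge, the analogues of the theorems of Borodin and Van Peski have not been available for these groups. The probability of a conjugacy class is proportional to its size times the number of rational points on its Springer fiber, but outside type $A$ that formula is not well suited to asymptotics.

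We prove both analogues. We treat only the uniform measure, and do not address the problem of classifying ergodic measures posed in \cite{CO}. The first theorem concerns the long blocks.

\begin{thmnonumber}
Fix $F$, the type of the form, and $k \geq 1$. As $n \to \infty$, the ratio $\lambda_i/\dim V$ tends to $p_i$ in probability, and
\[ \left( \frac{\lambda_i - 2p_i n}{2\sqrt{n}} \right)_{1 \leq i \leq k} \]
converges to a centered Gaussian vector with covariance $\delta_{ij}p_i - p_ip_j$.
\end{thmnonumber}

Thus the proportions agree with those for $GL(V)$, while the limiting covariances are twice as large. Theorem \ref{long} is finer: it identifies each $\lambda_i$ down to its bounded term. For instance, in an even-dimensional unitary group over $\mathbb{F}_{q^2}$, the longest block has even size with probability tending to $q/(q+1)$.

The type of the form is more visible in the short blocks. Write $\lambda'$ for the dual partition, so that $\lambda'_1 = \dim\ker(u-1)$ is the number of blocks. Put $(\tau)_j = \prod_{i=1}^j (1-\tau^i)$ and
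\[ \rho_n(m) = \frac{1}{(\tau)_\infty} \sum_{j \geq 0} \frac{(-1)^j \tau^{j(j-1)/2}}{(\tau)_j} \exp(-n\tau^{m-j}). \]
Define $\pi_c = \eta/(f_c\,(\tau)_c)$ for $c \geq 0$, using the following table.
\[
\begin{array}{|l|c|c|c|}
\hline
\text{Type} & Q & f_c & \eta \\
\hline
\text{symplectic} & q & q^{c(c+1)/2} & \prod_{i \text{ odd}} (1-q^{-i}) \\
\text{orthogonal} & q & q^{c(c-1)/2} & \prod_{i \text{ odd}} (1-q^{-i}) \\
\text{unitary} & q^2 & q^{c^2} & \prod_{i \geq 1} (1+(-q)^{-i}) \\
\hline
\end{array}
\]

\begin{thmnonumber}
As $n \to \infty$,
\[ \Prob(\lambda'_1 = m) = \sum_{c \geq 0} \pi_c\, \rho_n(m-c) + o(1) \]
uniformly in $m$. In the orthogonal case $m$ ranges over the integers congruent to $\dim V$ modulo two.
\end{thmnonumber}

Theorem \ref{short} and Corollary \ref{joint} give the joint limit of $\lambda'_1, \ldots, \lambda'_k$ for every $k$.

All of these results hold in characteristic two. There the group cannot be replaced by its Lie algebra. Theorem \ref{lie} shows that the longest block of a random element of the nilradical of a Borel subalgebra of $\mathfrak{so}_{2n}$ occupies the proportion $(1-q^{-2})/2$ of the space, rather than $1-q^{-1}$.

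The proofs begin by fixing the restriction $a$ of $u$ to a maximal isotropic subspace. The Jordan type $\mu$ of $a$ is governed by the theorems for $GL_n$. The remaining entries of $u$ fall into two layers, and once the first layer is chosen the second ranges over a translate of a fixed additive group. We follow these layers into a presentation of $V$ as a module over $F[[t]]$, where $t = u-1$.

As an example, let $V$ be symplectic and suppose that $a$ has a single Jordan block. Then $V$ is the cokernel of
\[ \begin{pmatrix} t^n & b \\ 0 & t^n \end{pmatrix}, \]
where $b$ is a uniformly random power series in $t^2/(1+t)$. If $b$ has valuation $2j \leq n$ then $\lambda = (2n-2j, 2j)$. So the block of $a$ doubles, up to a geometrically distributed loss. In general the role of $b$ is played by the leading principal minors of a random matrix.

The doubling of blocks is familiar from Lusztig--Spaltenstein induction, which describes the generic element of such a coset over an algebraically closed field \cite{LS}. Over a fixed finite field the nongeneric elements have positive probability and must be counted. Haar-random symmetric and alternating matrices over local rings are also familiar, as models for finite modules with pairings \cite{BKLPR}, \cite{CKLPW}. We use the standard device from that subject of eliminating an invertible block.

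Section \ref{defs} fixes notation, recalls the theorems for $GL_n$, and constructs the random presentation in Theorem \ref{model}. Section \ref{main} derives the limit theorems from it.

\section{Definitions and Basic Properties}\label{defs}

We treat three cases together. In each, $\beta$ is a nondegenerate form on $V$ which is linear in its first variable and satisfies $\beta(w',w) = \epsilon\,\overline{\beta(w,w')}$.
\begin{enumerate}
\item In the \emph{symplectic} case $F = \mathbb{F}_q$, the bar is trivial, $\beta$ is alternating, and $\epsilon = -1$.
\item In the \emph{orthogonal} case $F = \mathbb{F}_q$, the bar is trivial, $\beta$ is the polar form of a quadratic form $\varphi$, and $\epsilon = 1$.
\item In the \emph{unitary} case $F = \mathbb{F}_{q^2}$, the bar is $c \mapsto c^q$, and $\epsilon = 1$.
\end{enumerate}
Nondegeneracy of $\beta$ excludes the odd-dimensional orthogonal groups with $q$ even, which are isomorphic to symplectic groups.

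Fix a Witt decomposition $V = L \oplus V_0 \oplus L'$. Here $L$ and $L'$ are dual totally isotropic subspaces of dimension $n$, on which $\varphi$ vanishes in the orthogonal case. The space $V_0$ is anisotropic of dimension $d \leq 2$, and $d=0$ in the symplectic case. In all limits $F$ and $V_0$ stay fixed.

\subsection{A Decomposition of the Sylow Subgroup}

Each $a \in GL(L)$ extends uniquely to an isometry which preserves $L'$ and is the identity on $V_0$. We also call this isometry $a$. Let $N$ be the group of isometries acting trivially on $L$ and on $L^\perp/L$. Each element of $U$ is uniquely a product $u = ga$, with $g \in N$ and with $a$ unitriangular in a fixed basis of $L$. In the orthogonal case with $q$ even, $U$ is a Sylow subgroup of the kernel of the Dickson invariant. In the other cases it is a Sylow subgroup of the full isometry group.

For $x,x' \in L$, write $x \otimes x'$ for the map $z \mapsto \beta(z,x')x$ from $L'$ to $L$.

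\begin{definition}
The group $\cS$ consists of the maps $S \in \Hom_F(L',L)$ such that
\[ \beta(Sz,z') + \beta(z,Sz') = 0 \quad \text{for all } z,z' \in L'. \]
In the orthogonal case we also require $\beta(Sz,z) = 0$.
\end{definition}

These conditions say that the form $\beta(Sz,z')$ is symmetric, alternating, or skew-hermitian in the three cases respectively. Hence $\cS$ is additively generated by the maps $x \otimes x' - \epsilon\, x' \otimes x$, together with the maps $c\,x \otimes x$ for $c \in F$ in the symplectic case.

Choose a basis $y_1, \ldots, y_d$ of $V_0$ and a sesquilinear form $\theta$ on $V_0$ with
\[ \theta(y,y') + \overline{\theta(y',y)} = \beta(y,y'). \]
In the orthogonal case choose it so that $\theta(y,y) = \varphi(y)$. Define $d \times d$ matrices by $\Theta_{ij} = \theta(y_j,y_i)$ and $H_{ij} = \beta(y_j,y_i)$. Then $H = \Theta + \Theta^*$ is invertible, where the star denotes conjugate transpose.

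\begin{lemma}\label{radical}
The elements $g$ of $N$ correspond bijectively to the tuples $(w_1, \ldots, w_d, S_1)$ in $L^d \times \cS$. For $x \in L$, $y \in V_0$, and $z \in L'$,
\[ gx = x, \qquad gy = y + Cy, \qquad gz = z + C'z + Sz, \]
where
\[ C'z = \sum_i \beta(z,w_i)y_i, \qquad Cy_j = -\sum_i H_{ij}w_i, \qquad S = S_1 - \sum_{i,j} \Theta_{ij}\, w_i \otimes w_j. \]
\end{lemma}

\begin{proof}
An element of $N$ acts trivially on $V/L^\perp$, since this space is dual to $L$. So it has the displayed shape for some linear maps $C: V_0 \to L$, $C': L' \to V_0$, and $S: L' \to L$. A map of this shape is an isometry if and only if
\[ \beta(Cy,z) + \beta(y,C'z) = 0, \qquad \beta(Sz,z') + \beta(z,Sz') + \beta(C'z,C'z') = 0, \]
and, in the orthogonal case, $\beta(Sz,z) + \varphi(C'z) = 0$.

Every $C'$ has the stated form for unique $w_i$, and the first equation then determines $C$. The map $S_0 = -\sum \Theta_{ij}\, w_i \otimes w_j$ satisfies $\beta(S_0z,z') = -\theta(C'z,C'z')$, so it solves the other equations. Their full solution set is $S_0 + \cS$.
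\end{proof}

Thus if $u$ is uniform in $U$, then $a, w_1, \ldots, w_d, S_1$ are independent and uniform.

\subsection{Matrices of Power Series}

Let $\cO = F[[t]]$, let $K$ be its fraction field, and let $v$ be the $t$-adic valuation. Extend the bar continuously to $K$ by $\overline{1+t} = (1+t)^{-1}$. It preserves $v$, and
\begin{equation}\label{tbar}
\bar t = -\frac{t}{1+t}, \qquad t^{-1} + \bar t^{\,-1} = -1.
\end{equation}

\begin{definition}
Let $\fd = \{f \in \cO: \bar f = f\}$ in the symplectic case, and let $\fd = \{f - \bar f: f \in \cO\}$ otherwise. Define
\[ \fh_r = \{ B \in M_r(\cO): B^* = -\epsilon B \text{ and } B_{ii} \in \fd \text{ for all } i\}. \]
\end{definition}

This is a compact additive group. Under its Haar probability measure the entries on and above the diagonal are independent.

We can describe $\fd$ explicitly. In the symplectic and orthogonal cases put $s = t + \bar t = t^2/(1+t)$. Then $\cO = F[[s]] \oplus F[[s]]t$ and the fixed ring of the bar is $F[[s]]$. Therefore
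\begin{equation}\label{diagonal}
\fd = \begin{cases} F[[s]] = F + \{f + \bar f: f \in \cO\} & \text{in the symplectic case,} \\ (t - \bar t)F[[s]] & \text{in the orthogonal case.} \end{cases}
\end{equation}
The element $t - \bar t$ has valuation one when $q$ is odd, and equals $s$ when $q$ is even.

In the unitary case, and in the orthogonal case with $q$ odd, there is $\zeta \in F$ with $\zeta + \bar\zeta = 1$. If $\bar f = -f$ then $f = \zeta f - \overline{\zeta f}$. So in these cases $\fd$ consists of all $f \in \cO$ with $\bar f = -f$. In every case $\fd$ is infinite, so its Haar measure has no atoms.

\begin{lemma}\label{hermitian}
The groups $\fh_r$ have the following properties.
\begin{enumerate}
\item The group $\fh_r$ is generated by the matrices $\alpha\gamma^* - \epsilon\gamma\alpha^*$ for columns $\alpha,\gamma \in \cO^r$, together with the matrices $c\,\alpha\alpha^*$ for $c \in F$ in the symplectic case.
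\item If $B \in \fh_r$ and $G$ is an $r' \times r$ matrix over $\cO$, then $GBG^* \in \fh_{r'}$.
\item In the orthogonal and unitary cases, every $E \in tM_r(\cO)$ with $E^* = -E$ lies in $\fh_r$.
\item Reduction modulo $t$ maps $\fh_r$ onto the symmetric, alternating, or skew-hermitian matrices over $F$ in the three cases respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices in (1) lie in $\fh_r$. Take $\gamma$ to be a standard basis vector and $\alpha$ a multiple of a standard basis vector. This produces every pair of off-diagonal entries and every diagonal entry $f - \epsilon \bar f$. In the symplectic case the matrices $c\,\alpha\alpha^*$ supply the constants in \eqref{diagonal}. This proves (1), and (2) follows by checking it on generators.

For (3), only the orthogonal case with $q$ even needs comment. There a diagonal entry of $E$ lies in $F[[s]] \cap t\cO = sF[[s]] = \fd$. Part (4) follows from the description of $\fd$.
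\end{proof}

Let $c_m$ denote the corank of a uniformly random $m \times m$ matrix over $F$ of the kind in part (4). There are $f_m$ such matrices. The proportion $\eta_m$ which are invertible is classical; see \cite{FG} and the references there. It is $\prod_{i \leq m,\ i \text{ odd}}(1-q^{-i})$ for symmetric matrices and for alternating matrices of even size. It is zero for alternating matrices of odd size, and it is $\prod_{i \leq m}(1+(-q)^{-i})$ for skew-hermitian matrices.

Choose first the radical of the form, and use $f_m = f_c f_{m-c} Q^{c(m-c)}$. This gives
\begin{equation}\label{corank}
\Prob(c_m = c) = \frac{(\tau)_m}{(\tau)_c(\tau)_{m-c}} \cdot \frac{\eta_{m-c}}{f_c}.
\end{equation}
By dominated convergence the law of $c_m$ tends to $(\pi_c)$ in total variation. In the orthogonal case this limit is taken over $m$ of fixed parity, and $c$ is restricted to the same parity.

\subsection{The General Linear Group}

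From now on $\mu$ denotes the Jordan type of $a$ on $L$. We use the following two theorems about a uniformly random unitriangular $n \times n$ matrix over $F$.

\begin{theorem}[Borodin \cite{B1}, \cite{B2}]\label{borodin}
For each $k$, the vector $((\mu_i - p_in)/\sqrt{n})_{i \leq k}$ converges in distribution to a centered Gaussian vector with covariance $\delta_{ij}p_i - p_ip_j$.
\end{theorem}

In particular, each gap $\mu_i - \mu_{i+1}$ tends to infinity in probability.

\begin{theorem}[Van Peski \cite{VP}]\label{vanpeski}
Let $n_j \to \infty$ and let $m_j$ be integers such that $m_j - \log_Q n_j$ converges. For each $k$, the vector $(\mu'_i - m_j)_{i \leq k}$ converges in distribution along $n = n_j$. Moreover, $\Prob(\mu'_1 = m) = \rho_n(m) + o(1)$ uniformly in $m$ as $n \to \infty$.
\end{theorem}

The last formula also arises in Flajolet's analysis of approximate counting \cite{Fl}. Indeed, when a column is added to the matrix, $\mu'_1$ increases with probability $\tau^{\mu'_1}$.

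\subsection{A Random Presentation of $V$}

We regard $V$ as an $\cO$-module on which $t$ acts by $u-1$, so that $V \cong \bigoplus_i \cO/t^{\lambda_i}$. Let $r = \mu'_1$ and $D = \diag(t^{\mu_1}, \ldots, t^{\mu_r})$.

\begin{theorem}\label{model}
Fix a unipotent $a \in GL(L)$ of type $\mu$, and let $u = ga$ with $g$ uniform in $N$. Let $B \in \fh_r$ and $W \in M_{r \times d}(\cO)$ be independent and Haar-distributed. Then the isomorphism class of $V$ has the same distribution as that of the cokernel of
\[ P = \begin{pmatrix} D & WH & B + W\Theta W^* \\ 0 & tI_d & -W^* \\ 0 & 0 & D \end{pmatrix}. \]
\end{theorem}

\begin{proof}
We first choose generators. Write $L = \bigoplus_i \cO x_i$, where $x_i$ has annihilator $(t^{\mu_i})$. Make $L'$ an $\cO$-module by letting $t$ act as $t_0 = a-1$. This identifies $L'$ with the quotient module $V/L^\perp$. Define $h: L' \times L \to K/\cO$ by
\[ h(z,x) = \sum_{l \geq 0} \beta(a t_0^l z, x)\, t^{-l-1}. \]
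This pairing is $\cO$-linear in $z$. Since $a$ is an isometry, $h(z,ax) = h(a^{-1}z,x)$. It follows that $h(z,fx) = \bar f\, h(z,x)$ for $f \in \cO$.

If $h(z,L) = 0$ then $\beta(az,L) = 0$, so $z = 0$. By counting dimensions, $h$ identifies $L'$ with the module of conjugate-linear maps $L \to K/\cO$. Hence $L' = \bigoplus_j \cO z_j$, where $z_j$ has annihilator $(t^{\mu_j})$ and
\[ h(z_j,x_i) = \delta_{ij}t^{-\mu_j}. \]
In particular, for $x = \sum_i \gamma_i x_i$ we have
\begin{equation}\label{dual}
\sum_{l=0}^{\mu_j-1} \beta(a t_0^l z_j, x)\, t^{\mu_j-1-l} \equiv \bar\gamma_j \pmod{t^{\mu_j}}.
\end{equation}
None of these choices depends on $g$.

Next we find the relations among the $x_i$, $y_i$, and $z_i$ in $V$. In the notation of Lemma \ref{radical}, $tz = t_0z + (C'+S)az$ for $z \in L'$. Iterating this identity gives the last of the relations
\[ t^{\mu_j}x_j = 0, \qquad ty_j - Cy_j = 0, \qquad t^{\mu_j}z_j - \sum_{l=0}^{\mu_j-1} t^{\mu_j-1-l}(C'+S)at_0^lz_j = 0. \]
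Write these relations as the columns of a matrix over $\cO$. It is block upper triangular with diagonal blocks $D$, $tI_d$, and $D$. Its cokernel maps onto $V$ and has dimension $2n+d$, so it is isomorphic to $V$.

Column operations with the first block allow us to change the off-diagonal blocks in row $x_i$ by multiples of $t^{\mu_i}$. Row operations with the last block allow us to change the off-diagonal blocks in column $z_j$ by multiples of $t^{\mu_j}$. It is therefore enough to compute the entries modulo these powers.

Let $W$ be any matrix with $w_j = \sum_i W_{ij}x_i$. The formula for $C$ shows that the $(x,y)$ block is $WH$. Equation \eqref{dual} and the formula for $C'$ show that the $(y,z)$ block is $-W^*$.

For $T \in \Hom_F(L',L)$, let $\Psi(T)_{ij}$ be the coefficient of $x_i$ in $\sum_{l<\mu_j} t^{\mu_j-1-l}Tat_0^lz_j$, taken modulo $t^{\min(\mu_i,\mu_j)}$. The map $\Psi$ is $F$-linear. If $x$ and $x'$ have coordinate columns $\alpha$ and $\gamma$, then \eqref{dual} gives
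\begin{equation}\label{rankone}
\Psi(x \otimes x') = \alpha\gamma^*.
\end{equation}
So the $(x,z)$ block is $-\Psi(S) = W\Theta W^* - \Psi(S_1)$.

Finally we identify the distribution. Compare the generators of $\cS$ with those in Lemma \ref{hermitian}(1). By \eqref{rankone}, the group $\Psi(\cS)$ is exactly the image of $\fh_r$ in $\bigoplus_{i,j} \cO/t^{\min(\mu_i,\mu_j)}$. Thus $-\Psi(S_1)$ is uniform on that image, as is the reduction of a Haar-distributed $B$. Likewise, a Haar-distributed $W$ gives independent uniform vectors $w_j$. Since these are independent of $S_1$, the theorem follows.
\end{proof}

\subsection{Leading Principal Minors}

Define
\[ \Xi = \Theta + t^{-1}H, \qquad \widetilde{B} = B + W\Xi W^*. \]
Equation \eqref{tbar} shows that $\Xi^* = -\Xi$. Let $\Delta_k$ be the determinant of the upper left $k \times k$ corner of $\widetilde{B}$, with $\Delta_0 = 1$. The joint law of $\Delta_1, \ldots, \Delta_k$ is the same for all $r \geq k$.

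\begin{lemma}\label{nonzero}
Almost surely each $\Delta_k$ is nonzero.
\end{lemma}

\begin{proof}
Condition on $W$ and on all entries of $B$ except $B_{kk}$. Then $\Delta_k$ is an affine function of $B_{kk}$ with leading coefficient $\Delta_{k-1}$. By induction this coefficient is almost surely nonzero, and the law of $B_{kk}$ has no atoms.
\end{proof}

The next lemma is deterministic, and holds for any $B \in M_r(\cO)$.

\begin{lemma}\label{minors}
Let $\lambda$ be the type of the cokernel of $P$. If $k \leq r$ and $v(\Delta_k) < \mu_k - \mu_{k+1} - k$, then
\[ \lambda_1 + \cdots + \lambda_k = 2(\mu_1 + \cdots + \mu_k) - v(\Delta_k). \]
\end{lemma}

\begin{proof}
By the Smith normal form, $-(\lambda_1 + \cdots + \lambda_k)$ is the least valuation of a $k \times k$ minor of $P^{-1}$. Inverting by blocks gives
\[ P^{-1} = \begin{pmatrix} D^{-1} & & \\ & I & \\ & & I \end{pmatrix}
\begin{pmatrix} I & -t^{-1}WH & -\widetilde{B} \\ 0 & t^{-1}I & t^{-1}W^* \\ 0 & 0 & I \end{pmatrix}
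\begin{pmatrix} I & & \\ & I & \\ & & D^{-1} \end{pmatrix}. \]
Put $M = \mu_1 + \cdots + \mu_k$. The minor formed from the first $k$ rows of the first block and the first $k$ columns of the last block has valuation $v(\Delta_k) - 2M$.

For any other minor, the two outer factors together contribute at least $-2M + \mu_k - \mu_{k+1}$ to the valuation. The middle factor has entries in $t^{-1}\cO$, so it contributes at least $-k$. By hypothesis the first minor has the least valuation.
\end{proof}

\section{The Main Theorems}\label{main}

Except in the last subsection, $u$ is uniform in $U$. Its Jordan type on $V$ is $\lambda$ and its Jordan type on $L$ is $\mu$. The long blocks are read from the inverse of $P$, and the short blocks from the reduction of $P$ modulo a fixed power of $t$.

\subsection{The Long Blocks}

\begin{theorem}\label{long}
Fix $k$. One can couple $u$ with a copy of $(\Delta_1, \ldots, \Delta_k)$ which is independent of $\mu$ so that, with probability tending to one,
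\[ \lambda_i = 2\mu_i - v(\Delta_i) + v(\Delta_{i-1}) \qquad \text{for } 1 \leq i \leq k. \]
Consequently $\lambda_i/\dim V \to p_i$ in probability, and $((\lambda_i - 2p_in)/(2\sqrt{n}))_{i \leq k}$ converges to a centered Gaussian vector with covariance $\delta_{ij}p_i - p_ip_j$.
\end{theorem}

\begin{proof}
Choose infinite arrays $B$ and $W$ whose finite corners have the distributions in Theorem \ref{model}, independently of $\mu$. Use their corners of size $r = \mu'_1$ to form $P$. By Theorem \ref{model}, the type of its cokernel and the partition $\mu$ have the joint law of $(\lambda,\mu)$. This gives the coupling.

By Lemma \ref{nonzero}, the variables $v(\Delta_i)$ are almost surely finite, and they do not depend on $n$. By Theorem \ref{borodin}, the gaps $\mu_i - \mu_{i+1}$ tend to infinity in probability. So with probability tending to one, Lemma \ref{minors} applies to every $i \leq k$. Subtracting consecutive identities gives the formula for $\lambda_i$.

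In particular $\lambda_i - 2\mu_i$ is bounded in probability. The last two claims now follow from Theorem \ref{borodin}, since $\dim V = 2n+d$.
\end{proof}

For the longest block the correction is especially simple.

\begin{corollary}
Suppose $d = 0$, and let $J$ be a random integer with $\Prob(J=j) = (1-q^{-1})q^{-j}$ for $j \geq 0$. Then $2\mu_1 - \lambda_1$ converges in distribution to
\[ \begin{cases} 2J & \text{in the symplectic case,} \\ 2J+1 & \text{in the orthogonal case with $q$ odd,} \\ 2J+2 & \text{in the orthogonal case with $q$ even,} \\ J & \text{in the unitary case.} \end{cases} \]
In the unitary case $\lambda_1$ is even with probability tending to $q/(q+1)$.
\end{corollary}

\begin{proof}
Here $\Delta_1$ is Haar-distributed in $\fd$. The first three cases follow from \eqref{diagonal}.

In the unitary case, the coefficient $b$ of $t^j$ in an element of $\fd \cap t^j\cO$ satisfies $(-1)^j\bar b = -b$. This equation has $q$ solutions, and each occurs as the coefficient of $t^j$ in $ct^j - \overline{ct^j}$ for some $c \in F$. So $\fd \cap t^{j+1}\cO$ has index $q$ in $\fd \cap t^j\cO$, and $v(\Delta_1)$ has the law of $J$. Finally, $\Prob(J \text{ is even}) = q/(q+1)$.
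\end{proof}

\subsection{The Short Blocks}

Fix $k \geq 1$. The numbers $\lambda'_1, \ldots, \lambda'_k$ are determined by the module $V/t^kV$. We describe this module using a matrix whose size stays bounded in probability.

\begin{definition}
Let $c \geq 0$, and let $\nu$ be a partition with $l$ parts, all less than $k$. Put $D_\nu = \diag(t^{\nu_1}, \ldots, t^{\nu_l})$. The random module $X_k(c,\nu)$ is the cokernel over $\cO/t^k$ of
\begin{equation}\label{bordered}
\begin{pmatrix} B_{11} & B_{12} & 0 \\ B_{21} & B_{22} & D_\nu \\ 0 & D_\nu & 0 \end{pmatrix},
\end{equation}
where the block matrix $(B_{ij})$ is Haar-distributed in the subgroup of $\fh_{c+l}$ on which the $c \times c$ block $B_{11}$ vanishes modulo $t$.
\end{definition}

\begin{theorem}\label{short}
Condition on $\mu$. Let $R = \mu'_k$, suppose that $R \geq d$, and let $\nu$ consist of the parts of $\mu$ less than $k$. Then the law of $V/t^kV$ is within $Q^{d-R}$ in total variation of the law of
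\[ (\cO/t^k)^R \oplus X_k(c_{R-d},\nu). \]
Here the corank $c_{R-d}$ is sampled first, according to \eqref{corank}. When $d = 0$ the two laws are equal.
\end{theorem}

\begin{proof}
Reduce $P$ modulo $t^k$, so that $D$ becomes $\diag(0_R,D_\nu)$. The rows $z_1, \ldots, z_R$ are zero and contribute the summand $(\cO/t^k)^R$. Discard them, along with the zero columns $x_1, \ldots, x_R$. We remove two invertible blocks from what remains.

First suppose $d > 0$, so that we are in the orthogonal or unitary case. Modulo $t$, the top $R$ rows of $W$ annihilate a given nonzero vector of $F^d$ with probability $Q^{-R}$. Hence they have rank $d$ outside an event of probability at most $Q^{d-R}$. Condition on a matrix $W$ for which they have rank $d$. There is then a matrix
\[ G = \begin{pmatrix} G_1 & 0 \\ G_2 & I_l \end{pmatrix} \in GL_r(\cO) \qquad \text{with} \qquad GW = \begin{pmatrix} I_d \\ 0 \end{pmatrix}. \]
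Multiply the $x$ rows by $G$ and the $z$ columns by $G^*$. The shape of $G$ ensures that both copies of $D_\nu$ are unchanged. By Lemma \ref{hermitian}(2), the matrix $GBG^*$ is again Haar-distributed. So we may assume that $W$ consists of $I_d$ above a zero block.

Write $B$ in blocks as
\[ B = \begin{pmatrix} B_0 & -Y^* \\ Y & B' \end{pmatrix}, \]
with $B_0$ of size $d$. The rows $x_1, \ldots, x_d, y_1, \ldots, y_d$ meet the columns $y_1, \ldots, y_d, z_1, \ldots, z_d$ in the block
\[ \begin{pmatrix} H & B_0 + \Theta \\ tI & -I \end{pmatrix}, \]
which is invertible over $\cO$. Eliminate this block. The only effect on the remaining entries is to replace $B'$ by $B' + YEY^*$, where
\[ E = (\Xi + B_0)^{-1} = t\,\bigl(H + t(\Theta + B_0)\bigr)^{-1}. \]
The first expression shows that $E^* = -E$, and the second shows that $E \in tM_d(\cO)$. So $YEY^* \in \fh_{r-d}$ by parts (2) and (3) of Lemma \ref{hermitian}. Since $B'$ is independent of $B_0$ and $Y$, the sum $B' + YEY^*$ is Haar-distributed.

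After reordering columns, we have a matrix of the form \eqref{bordered} in which $B_{11}$ has size $R-d$ and $(B_{ij})$ is Haar-distributed in all of $\fh_{R-d+l}$. When $d = 0$ we have such a matrix from the start, with no exceptional event.

Now condition on the reduction of $B_{11}$ modulo $t$. By Lemma \ref{hermitian}(4) its corank $c$ has the law of $c_{R-d}$. After a congruence over $F$, we may assume that this reduction is the direct sum of an invertible matrix and the zero matrix of size $c$. Regroup $(B_{ij})$ as
\[ \begin{pmatrix} A & -\epsilon Z^* \\ Z & B'' \end{pmatrix}, \]
where $A \in \fh_{R-d-c}$ is invertible. The first $c$ rows of $Z$ vanish modulo $t$. Given $A$ and $Z$, the block $B''$ is Haar-distributed in the subgroup of $\fh_{c+l}$ used to define $X_k(c,\nu)$.

Since $A^* = -\epsilon A$, eliminating $A$ replaces $B''$ by
\[ B'' + \epsilon ZA^{-1}Z^* = B'' - (ZA^{-1})\,A\,(ZA^{-1})^*. \]
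The subtracted term lies in $\fh_{c+l}$ by Lemma \ref{hermitian}(2), and its upper left $c \times c$ corner vanishes modulo $t$. So the distribution of $B''$ is unchanged, and the cokernel has the law of $X_k(c,\nu)$.
\end{proof}

\begin{corollary}\label{joint}
Let $n_j \to \infty$ and let $m_j$ be integers such that $m_j - \log_Q n_j$ converges. In the orthogonal case assume that the $m_j$ all have the same parity. Then $(\lambda'_i - m_j)_{i \leq k}$ converges in distribution along $n = n_j$.

The limit is obtained as follows. Sample $(\ell_1, \ldots, \ell_k)$ from the limit in Theorem \ref{vanpeski}, and let $\nu$ have $\ell_i - \ell_{i+1}$ parts equal to $i$ for each $i < k$. Sample $c$ with probability $\pi_c$, restricted to $c \equiv m_j + \ell_k - d \pmod 2$ in the orthogonal case. Put $X = X_k(c,\nu)$. Then the limit is the vector
\[ \bigl( \ell_k + \dim_F t^{i-1}X/t^iX \bigr)_{i \leq k}. \]
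\end{corollary}

\begin{proof}
For $i \leq k$ we have $\lambda'_i = \dim t^{i-1}V/t^iV$. Fix a value $(\ell_i)$ of the vector $(\mu'_i - m_j)_{i \leq k}$. This fixes $\nu$, while $R = m_j + \ell_k$ tends to infinity. Theorem \ref{short} and equation \eqref{corank} show that the conditional law of $(\lambda'_i - m_j)_{i \leq k}$ has the stated limit. By Theorem \ref{vanpeski}, the probabilities of the values $(\ell_i)$ converge to a probability distribution on $\mathbb{Z}^k$. We may therefore sum over them.
\end{proof}

\subsection{The Number of Jordan Blocks}

\begin{theorem}
As $n \to \infty$,
\[ \Prob(\lambda'_1 = m) = \sum_{c \geq 0} \pi_c\, \rho_n(m-c) + o(1) \]
uniformly in $m$, where $m \equiv d \pmod 2$ in the orthogonal case.
\end{theorem}

\begin{proof}
Take $k = 1$ in Theorem \ref{short}. Then $\nu$ is empty and $X_1(c,\nu) = F^c$. Also $\mu'_1 \to \infty$ in probability. Hence, uniformly in $m$,
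\[ \Prob(\lambda'_1 = m) = \sum_{R \geq d} \Prob(\mu'_1 = R)\, \Prob(c_{R-d} = m-R) + o(1). \]
In the orthogonal case our assumption gives $m - R \equiv R - d \pmod 2$ for every $R$. So by \eqref{corank} we may replace $\Prob(c_{R-d} = m-R)$ by $\pi_{m-R}$, taken to be zero for $m<R$, at a total cost of $o(1)$. Finally, replace $\Prob(\mu'_1 = R)$ by $\rho_n(R)$ using Theorem \ref{vanpeski}. This also costs $o(1)$, because $\sum_c \pi_c$ is finite.
\end{proof}

\subsection{Orthogonal Lie Algebras in Characteristic Two}

Let $q$ be even, and let $V$ be orthogonal with $d = 0$. The Lie algebra $\mathfrak{so}(V)$ consists of the endomorphisms $e$ with $\beta(ew,w) = 0$ for all $w \in V$. The nilradical of a Borel subalgebra consists of the maps $e = e_0 + S$. Here $e_0$ is strictly triangular on $L$ and acts on $L'$ by the adjoint map, while $S \in \cS$ is extended by zero on $L$.

\begin{theorem}\label{lie}
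Choose $e$ uniformly in this nilradical. Let $\lambda$ and $\mu$ be its Jordan types on $V$ and $L$. Then $\lambda_{2i-1} = \lambda_{2i}$ for all $i$, and
\[ \lambda_{2i} - \mu_{2i-1} - \mu_{2i} \]
is bounded in probability for each $i$. Put $p'_i = (1-q^{-2})q^{-2(i-1)}$. Then $\lambda_{2i}/\dim V \to p'_i/2$ in probability, and $((\lambda_{2i} - p'_in)/\sqrt{n})_{i \leq k}$ converges to a centered Gaussian vector with covariance $\delta_{ij}p'_i - p'_ip'_j$.
\end{theorem}

\begin{proof}
Let $t$ act on $V$ by $e$, and follow the proof of Theorem \ref{model} with $t_0 = e_0$ and
\[ h(z,x) = \sum_{l \geq 0} \beta(e_0^lz,x)\,t^{-l-1}. \]
This pairing is $\cO$-bilinear, since $\beta(e_0z,x) = \beta(z,e_0x)$. We now have $tz = t_0z + Sz$, so equations \eqref{dual} and \eqref{rankone} hold with the operator $a$ and the bars omitted.

The group $\Psi(\cS)$ is thus generated by the matrices $\alpha\gamma^T - \gamma\alpha^T$. Given $\mu$, it follows that $V$ is distributed as the cokernel of
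\[ \begin{pmatrix} D & B \\ 0 & D \end{pmatrix}, \]
where $B$ is a Haar-distributed alternating matrix over $\cO$. Exchanging the two block columns gives an alternating matrix, because the characteristic is two. Its elementary divisors occur in equal pairs, so $\lambda_{2i-1} = \lambda_{2i}$.

The leading minor $\Delta_{2i}$ of $B$ is the square of a Pfaffian $\mathrm{Pf}_i$. This Pfaffian is an affine function of $B_{2i-1,2i}$ with leading coefficient $\mathrm{Pf}_{i-1}$. As in Lemma \ref{nonzero}, it is almost surely nonzero.

The partition $\mu$ is also the Jordan type of the uniform unitriangular matrix $1 + e_0|_L$, so Theorem \ref{borodin} applies to it. With probability tending to one, Lemma \ref{minors} therefore applies to the indices $2, 4, \ldots, 2k$. Subtracting consecutive identities and dividing by two gives
\[ \lambda_{2i} = \mu_{2i-1} + \mu_{2i} - v(\mathrm{Pf}_i) + v(\mathrm{Pf}_{i-1}) \qquad \text{for } i \leq k. \]
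The remaining claims follow from Theorem \ref{borodin}, since $p_{2i-1} + p_{2i} = p'_i$.
\end{proof}

\section{Appendix: List of Symbols}

\begin{center}
\begin{tabular}{ll}
$F$, $Q$, $\tau$ & the field of scalars, its order, and $Q^{-1}$ \\
$L$, $V_0$, $L'$ & Witt decomposition, of dimensions $n$, $d$, $n$ \\
$\lambda$, $\mu$ & Jordan types on $V$ and on $L$ \\
$N$ & isometries trivial on $L$ and on $L^\perp/L$ \\
$\cS$ & maps $L' \to L$ giving the second layer of $N$ \\
$\Theta$, $H$, $\Xi$ & matrices attached to $V_0$ \\
$\cO$, $v$ & $F[[t]]$ and its valuation \\
$\fh_r$, $\fd$ & the matrix group and its group of diagonal entries \\
$D$, $P$ & $\diag(t^{\mu_i})$ and the presentation matrix \\
$\Delta_k$ & leading principal minors of $B + W\Xi W^*$ \\
$c_m$, $\pi_c$ & corank of a random form and its limit law \\
$p_i$, $\rho_n$ & block proportions and law of the number of blocks in $GL_n$
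\end{tabular}
\end{center}

\end{document}
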